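\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title[Shortest curves and torsion normal generators]{Shortest curves and
torsion normal generators of the mapping class group of a non-orientable
surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le\'sniak's theorem that, for a closed
non-orientable surface of genus at least 5, the normal closure of a periodic
mapping class of order greater than 2 contains the commutator subgroup. No
classification of cyclic actions is needed: the curve that does the work is a
shortest geodesic in a suitable set of homology classes. The same argument
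decides the question for involutions.
\end{abstract}

\maketitle

\section{Introduction}

Lanier and Margalit \cite{LM} proved that the mapping class group of a closed
orientable surface of genus at least 3 is the normal closure of each of its
non-trivial periodic elements, hyperelliptic involutions excepted. The
counterpart for a closed non-orientable surface $N_g$ of genus $g$ is due to
Le\'sniak \cite{Les}. The purpose of this paper is to simplify her proof.

Both proofs look for a curve that is well placed with respect to its image, a
strategy which appears earlier in the work of Harvey and Korkmaz \cite{HK}.
In \cite{Les} the curve is found by inspection. The free case relies on the
classification of actions of prime order. The other actions are described by
non-euclidean crystallographic groups and normalised by automorphisms, and a
curve is drawn on a fundamental polygon in each of the resulting cases. We
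replace this analysis by a single choice of a shortest curve.

Let us fix notation. We write $\M(N_g)$ for the mapping class group and
$V=H_1(N_g;\Z_2)$. The intersection form $x\cdot y$ on $V$ is non-degenerate,
so there is a unique $w\in V$ with $w\cdot x=x\cdot x$ for all $x$. Put
\[
V^+=w^\perp,\qquad W=V^+/(V^+\cap\langle w\rangle).
\]
Every mapping class fixes $w$ and therefore acts on $W$. The main result is
the following.

\begin{thm}[{\cite[Theorem 1.1]{Les}}]\label{main}
If $g\geq 5$ and $f\in\M(N_g)$ has finite order greater than $2$, then the
commutator subgroup of $\M(N_g)$ lies in the normal closure of $f$.
\end{thm}

For $g\geq 7$ the commutator subgroup has index 2 and is the subgroup
$\mathcal{T}(N_g)$ generated by Dehn twists \cite{Kor}. As in \cite{Les}, this
gives:

\begin{cor}
If moreover $g\geq 7$, then the normal closure of $f$ is $\mathcal{T}(N_g)$
when $f\in\mathcal{T}(N_g)$, and $\M(N_g)$ otherwise.
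\end{cor}

We deduce Theorem \ref{main} from a criterion that makes no reference to the
order of $f$.

\begin{thm}\label{crit}
Let $g\geq5$ and let $f\in\M(N_g)$ be periodic. The commutator subgroup lies
in the normal closure of $f$ if and only if $f$ acts non-trivially on $W$.
\end{thm}

The easy ``only if'' part is the obstruction used for involutions in
\cite[Section 7.1]{Les}; the new point is the converse. Its proof uses a
familiar exchange of arcs between shortest curves, in the manner of
Thomassen's three-path condition \cite{Th}, modified so as to stay among
two-sided curves. To see that elements of order greater than 2 act
non-trivially on $W$, we adapt Minkowski's argument on torsion in congruence
subgroups \cite{Min}.

Section \ref{sec:prelim} collects the background. Theorem \ref{crit} is proved
in Section \ref{sec:short} and Theorem \ref{main} in Section \ref{sec:order}.
Section \ref{sec:inv}, which is not needed for Theorem \ref{main}, applies the
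criterion to involutions and finds two exceptions not listed in \cite{Les}.

\section{Preliminaries}\label{sec:prelim}

From now on $N=N_g$ with $g\geq5$. A periodic class $f$ is represented by an
isometry $\phi$ of some hyperbolic metric on $N$ \cite[Section IV]{Ker}. We
fix such a metric and such a $\phi$; it has finite order.

A loop preserves local orientation exactly when its class lies in $V^+$. We
call such loops and classes \emph{two-sided}, and all others
\emph{one-sided}. We have $w\cdot w\equiv g\pmod 2$, so $w\in V^+$ only for
even $g$. The map $f$ acts trivially on $W$ if and only if
\begin{equation}\label{triv}
(f-1)V^+\subset\langle w\rangle .
\end{equation}

For a two-sided simple closed curve $a$, let $T_a$ be either of the two Dehn
twists about $a$. View $N$ as a sphere with $g$ crosscaps in a row. Let $a_i$,
$1\leq i\leq g-1$, be the standard curve through crosscaps $i$ and $i+1$, let
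$a_0$ be the one through the first four, and let $u$ be the transposition of
the last two crosscaps. We use the following standard generating set
\cite{PS}, in the form given in \cite[Theorem 3.1]{Sz}.

\begin{thm}\label{gens}
The group $\M(N)$ is generated by $T_{a_0},T_{a_1},\dots,T_{a_{g-1}}$ and $u$.
\end{thm}

Here $a_i$ meets $a_{i+1}$ once for $1\leq i\leq g-2$, the curve $a_0$ meets
$a_4$ once, and $u$ is supported away from $a_1$.

The next lemma takes the place of the two kinds of standard pairs in
\cite{Les}. The second paragraph of its proof is Szepietowski's argument
\cite[Lemma 3.3]{Sz}.

\begin{lem}\label{comm}
Suppose that $b$ and $c$ are two-sided simple closed curves such that $b$
crosses $c$ exactly once and is disjoint from $\phi(c)$. Then the commutator
subgroup lies in the normal closure of $f$.
\end{lem}

\begin{proof}
Let $Q$ be the quotient of $\M(N)$ by the normal closure of $f$. The twist
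$T_b$ commutes with $T_{\phi(c)}=fT_c^{\pm1}f^{-1}$, so it commutes with $T_c$
in $Q$.

Any two-sided simple closed curves $a,a'$ crossing once have a one-holed torus
as a regular neighbourhood, with complement a one-holed $N_{g-2}$. Hence a
homeomorphism of $N$ carries $(b,c)$ to $(a,a')$, and $T_a$, $T_{a'}$ commute
in $Q$. For suitable directions they also satisfy the braid relation, so
$T_a=T_{a'}^{\pm1}$ in $Q$. By Theorem \ref{gens}, $Q$ is generated by the
commuting elements $T_{a_1}$ and $u$. Thus $Q$ is abelian.
\end{proof}

\section{Shortest curves}\label{sec:short}

Suppose that $f$ acts non-trivially on $W$. Then
\[
U=\{x\in V^+ : fx-x\in\langle w\rangle\}
\]
is a proper $f$-invariant subspace of $V^+$. Let $c$ be a shortest closed
geodesic with class in $V^+\setminus U$, let $\ell$ be its length, and put
$d=\phi(c)$. Then $d$ too has length $\ell$ and class in $V^+\setminus U$.
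Since $[c]\notin U$,
\begin{equation}\label{indep}
[c],\ [d],\ [c]+[d]\ \notin\ \{0,w\}.
\end{equation}
A piecewise geodesic loop with a corner can be shortened by a homotopy.
Therefore:
\begin{itemize}
\item[($*$)] if a two-sided piecewise geodesic loop has a corner and length at
most $\ell$, then its class lies in $U$.
\end{itemize}

\begin{lem}\label{short}
The curves $c$ and $d$ are simple, and $N\setminus(c\cup d)$ is connected.
\end{lem}

\begin{proof}
If $c$ passed twice through a point, it would be a product $c_1c_2$ of two
loops based there. The loop $c_1c_2^{-1}$ has the same length and the same
class in $V$, and has a corner, contrary to ($*$). So $c$ and $d$ are simple.
They are distinct geodesics by \eqref{indep}, hence transverse.

We claim that \emph{a loop formed by an arc of $c$ and an arc of $d$ with the
same two distinct endpoints is one-sided.} The endpoints cut $c$ and $d$ into
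four arcs. By symmetry assume that a shortest one, $\alpha$, lies in $c$, and
let $\beta_1,\beta_2$ be the arcs of $d$. The loops $\alpha\cup\beta_1$ and
$\alpha\cup\beta_2$ have corners and length at most
$|\beta_1|+|\beta_2|=\ell$. Their classes add up to $[d]\in V^+\setminus U$.
If one were two-sided, both would be, and ($*$) would give $[d]\in U$. So both
are one-sided. Adding $[c]$ gives the classes of the other two loops, and the
claim follows.

It follows that $c$ and $d$ meet at most twice. Indeed, three common points
would cut each curve into three arcs. Matching arcs with the same endpoints,
we would obtain three one-sided classes with two-sided sum $[c]+[d]$, which is
impossible.

The non-empty mod 2 cycles in the graph $c\cup d$ are therefore $c$, $d$,
$c+d$ and, if there are two common points, the four one-sided loops of the
claim. By \eqref{indep}, none of them is zero in $V$. But if the complement
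were disconnected, the mod 2 boundary of one of its components would be a
non-empty null-homologous cycle in $c\cup d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Suppose that $f$ acts non-trivially on $W$, and take $c$ and $d$ as above. By
Lemma \ref{short} the surface $R=N\setminus(c\cup d)$ is connected. Thus for
each component $e$ of $c\setminus d$ there is a simple closed curve $b$ that
crosses $e$ once and otherwise lies in $R$. By Lemma \ref{comm} it is enough
to make one such $b$ two-sided.

If $R$ is non-orientable, we reroute $b$ through a crosscap of $R$ if
necessary. If $R$ is orientable, orient it, and let $z$ be the union of the
edges of $c\cup d$ across which the orientation does not extend. A loop is
one-sided exactly when it crosses $z$ an odd number of times, so $z$ is a
mod~2 cycle representing $w$. If $z$ contained all of $c$, it would be $c$ or
$c+d$, contrary to \eqref{indep}. So we can choose $e$ outside $z$, and then
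$b$ is two-sided.

Conversely, $T_a$ acts on $V$ by $x\mapsto x+(x\cdot[a])[a]$. The images of
$[a_1]$ under $T_{a_1}T_{a_2}$ and $T_{a_2}T_{a_1}$ differ by $[a_1]$, which
is non-zero in $W$ because $[a_1]\cdot[a_2]=1$. Hence the kernel of the action
on $W$ is a normal subgroup not containing the commutator subgroup.
\end{proof}

\section{Periodic elements of order greater than 2}\label{sec:order}

We need a standard consequence of the transfer sequence.

\begin{lem}\label{free}
If $\sigma$ is a free involution of a compact connected surface $X$, then
$\sigma^*-1$ has rank at least $-\chi(X)/2$ on $H^1(X;\Z_2)$.
\end{lem}

\begin{proof}
The double covering $\pi\colon X\to X'=X/\langle\sigma\rangle$ gives an exact
sequence with $\Z_2$ coefficients
\[
H^0(X')\to H^1(X')\xrightarrow{\pi^*}H^1(X)\xrightarrow{t}H^1(X')\to H^2(X'),
\]
where $\pi^*t=\sigma^*-1$. In terms of the mod 2 Betti numbers $b_i$ of $X'$,
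the rank of $t$ is at least $b_1-b_2$ and $\dim\ker\pi^*\leq b_0$. So $\pi^*t$
has rank at least $b_1-b_2-b_0=-\chi(X)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{crit} it suffices to derive a contradiction from \eqref{triv}.
Let $\psi=\phi^2$, let $n\geq2$ be its order, and let
$q\colon N\to Y=N/\langle\psi\rangle$ be the projection.

Consider $A=\phi^*$ acting on $L=H^1(N;\Z)\cong\Z^{g-1}$. An integral class is
induced by a map to the circle, so its mod 2 reduction has square zero.
Comparing dimensions, we see that Poincar\'e duality identifies $L/2L$ with
$V^+$; it takes $A$ to $f^{-1}$. For a lattice $K$ on which $A$ acts, let
$\rho(K)$ be the rank of $A-1$ on $K/2K$. By \eqref{triv}, $\rho(L)\leq1$, and
$\rho(L)=0$ if $g$ is odd.

Put $P=\ker(A^2-1)$. The quotient $M=L/P$ is free, say of rank $m$. Writing
$A$ in block triangular form, we get
\[
\rho(P)+\rho(M)\leq\rho(L).
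\]
On $M$ the maps $A-1$ and $A+1$ agree mod 2, so both have determinant
divisible by $2^{m-\rho(M)}$. As $A$ has finite order, the eigenvalues of
$A^2$ on $M$ are roots of unity other than 1. Hence
\[
4^{m-\rho(M)}\leq\bigl|\det(A^2-1)|_M\bigr|\leq 2^m,
\qquad\text{that is,}\qquad m\leq2\rho(M).
\]

The rational cohomology of $Y$ is the $\psi$-invariant part of that of $N$, so
$\chi(Y)=1-\operatorname{rank}P=2-g+m$. The Riemann--Hurwitz formula gives
$2-g\leq n\chi(Y)$, with strict inequality if $\psi$ has an isolated fixed
point. Thus
\[
(n-1)(g-2)\leq nm\leq 2n\rho(M).
\]
This forces $\rho(M)=1$, so $\rho(P)=0$ and $g$ is even. Then $g-2\geq4$,
which leaves only $n=2$, $g=6$, with equality throughout. In particular
$\chi(Y)=-2$ and the involution $\psi$ has no isolated fixed points.

It remains to exclude this possibility. Since $(f-1)V\subset V^+$, the map
$f^2-1=(f-1)^2$ sends $V$ into $\langle w\rangle$ and has rank at most 1. By
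Lemma \ref{free}, $\psi$ is not free. So $Y$ has non-empty boundary and is
homotopy equivalent to a graph. Also, every loop in $Y$ based at the image of
a fixed point lifts to a loop, so $q^*$ is injective on $H^1(Y;\Z_2)$.

The involution $\sigma$ of $Y$ induced by $\phi$ is free. For if
$\phi(x)\in\{x,\phi^2(x)\}$, then $\phi$ fixes $x$ and is a rotation of order
4 near $x$, making $x$ an isolated fixed point of $\psi$. By Lemma \ref{free},
$\sigma$ moves some class $v\in H^1(Y;\Z_2)$, and so $\phi$ moves $q^*v$. But
$v$ is the reduction of an integral class, so $q^*v$ is the reduction of an
element of $P$. This contradicts $\rho(P)=0$.
\end{proof}

\begin{rem}
Theorem \ref{main} fails for $g=4$. Remove from a sphere four equatorial discs
permuted by a quarter turn $\phi$, and glue opposite boundary circles by
$\phi^2$. The result is $N_4$. A basis of $V$ consists of the two glued
circles $o_1,o_2$ and two one-sided curves $m_1,m_2$ through the north pole,
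and $\phi$ swaps the curves in each pair. Here $w=o_1+o_2$ and
$V^+=\langle o_1,o_2,m_1+m_2\rangle$, so this element of order 4 acts
trivially on $W$. The last paragraph of the proof of Theorem \ref{crit} is
valid for $g=4$.
\end{rem}

\section{Normal closures of involutions}\label{sec:inv}

Now let $\phi$ have order 2, with $r$ isolated fixed points and $k$ circles of
fixed points (ovals), of which $k_-$ are one-sided. Let $\hat Y$ be the closed
surface obtained from $N/\langle\phi\rangle$ by capping off its boundary with
discs. Put $H=H_1(\hat Y;\Z_2)$ and $s=\dim H$. The Riemann--Hurwitz formula
reads $2s=g+2-r-2k$.

If $r=k_-=0$, the projection is a double covering over the interior of
$N/\langle\phi\rangle$, trivial near the boundary. It is then described by a
class $\theta\in H$: a loop $\gamma$ lifts if and only if
$\theta\cdot[\gamma]=0$. The fixed set separates $N$ exactly when $r=k_-=0$
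and $\theta=0$.

\begin{thm}\label{inv}
For $g\geq5$, the normal closure of an involution fails to contain the
commutator subgroup precisely in the following cases:
\begin{enumerate}
\item $\hat Y$ is a sphere;
\item $\hat Y$ is a projective plane or a Klein bottle, and either $k=0$ or
the fixed set separates $N$;
\item $\hat Y$ is a torus and $r=k_-=0$;
\item $g=6$, $\phi$ is free and $\theta\cdot\theta=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p\colon V\to H$ be the induced map and let $\hat w\in H$ be the analogue
of $w$. For curves $\xi,\eta$ in general position, the crossings of their
images in $\hat Y$ correspond to the crossings of $\eta$ with
$\xi\cup\phi(\xi)$. So $(x+fx)\cdot y=p(x)\cdot p(y)$. As
$(V^+)^\perp=\langle w\rangle$, condition \eqref{triv} says that the
intersection form vanishes on $p(V^+)$, that is, $p(V^+)$ is isotropic. By
Theorem \ref{crit} we have to decide when this happens. Note that $p$ is onto
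whenever $\phi$ has a fixed point.

\textbf{Case 1:} $\phi$ is free. Here $s=g/2+1\geq4$ and
$p(V^+)=\langle\theta,\hat w\rangle^\perp$. The classes $\theta,\hat w$ are
independent, because $N$ is connected and non-orientable. So $p(V^+)$ is
isotropic if and only if $s=4$ and $\langle\theta,\hat w\rangle$ is isotropic.
Since $\hat w\cdot\hat w\equiv s$ and $\hat w\cdot\theta=\theta\cdot\theta$,
this is (4).

\textbf{Case 2:} $k>0$ and $r+k_->0$. The kernel of $p$ contains a one-sided
class: take a one-sided oval, or the preimage of an arc from a cone point to
the boundary. (The latter curve is one-sided because $\phi$ preserves local
orientation at one of its points and reverses it at another.) Hence
$p(V^+)=H$, which is isotropic only in case (1).

\textbf{Case 3:} $k=0<r$, or $r=k_-=0<k$. Put $v=\hat w$ in the first
situation and $v=\hat w+\theta$ in the second. If a loop of class $x$ crosses
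the ovals $j$ times, then $w\cdot x=\hat w\cdot p(x)+j$, as the projection
folds at each crossing. In the second situation each crossing also changes the
sheet, so $j\equiv\theta\cdot p(x)$. In both, $w\cdot x=v\cdot p(x)$. Thus
$v\neq0$ and $p(V^+)=v^\perp$. This is isotropic if and only if $s=1$, or
$s=2$ and $v\cdot v=0$. Equivalently, $\hat Y$ is a torus (which requires
$k>0$, as $v\neq0$), or $\hat Y$ is a projective plane or a Klein bottle and
$v=\hat w$. These are (3) and (2).
\end{proof}

\begin{rem}
Cases (1) and (2) are the exceptions found in \cite[Theorem 1.3]{Les} by means
of Dugger's classification \cite{Dug}. Cases (3) and (4) satisfy condition
(3b) of that theorem in the version we cite, and should be excluded from it.
Both occur. Start with a translation $\tau$ of order 2 of a torus. For (3),
remove $k\geq2$ pairs of discs exchanged by $\tau$ and glue their boundaries
by $\tau$; this gives $g=2k+2$. For (4), replace two such pairs of discs by
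crosscaps.

The last example is the square of a free action of order 4, obtained from
$(x,y)\mapsto(x+\frac14,-y)$ on $\mathbb{R}^2/\Z^2$ by placing crosscaps along
one orbit. So for $g=6$ the free case of Theorem \ref{main} cannot be reduced
to elements of prime order.
\end{rem}

\end{document}
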